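\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\ZZ{{\bf Z}}
\def\RR{{\bf R}}
\def\CC{{\bf C}}
\def\PP{{\bf P}}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{exam}[prop]{Example}

\title{Complements to ample divisors and torus bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Libgober's theorems on the complement to a divisor
with ample components: the commutativity of the fundamental group, the
triviality of its action on higher homotopy groups, and the vanishing of
these groups for divisors with isolated non-normal crossings on complete
intersections. In the relevant range the complement has the homotopy groups
of a compact torus bundle over the ambient variety. We show this by
estimating the index of one explicit function on the bundle. Only the
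classical Morse theory of closed manifolds is used.
\end{abstract}

\section{Introduction}

Positivity of the components of a divisor strongly restricts the topology of
its complement. For fundamental groups this principle goes back to Zariski's
problem on nodal curves and was developed by Nori (\cite{Nori}). Libgober
extended it to higher homotopy groups, first for hypersurfaces with isolated
singularities (\cite{Annals}), then for germs of reducible divisors
(\cite{innc}), and in \cite{ample} for reducible divisors on projective
manifolds. The subject of this note is the main result of the last paper.

Let $X$ be a connected complex projective manifold of dimension $n+1\ge 2$.
Let $D_1,\dots,D_r$ be ample effective divisors on $X$, and put
$D=\bigcup D_i$ and $U=X-D$. We denote by $\Sigma$ the set of {\it non-normal
crossings}, i.e.\ of the points $x\in D$ at which the local equations of
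those $D_i$ which contain $x$ have linearly dependent differentials. Thus
$\Sigma$ is empty when the $D_i$ are smooth and cross normally, and finite
when $D$ has isolated non-normal crossings in the sense of \cite{innc}.

\begin{theo}[\cite{ample}, Theorem 2.1 and Corollary 2.2]\label{triviality}
Suppose that $X$ is simply connected and $\Sigma=\emptyset$. Then $\pi_1(U)$
is abelian and acts trivially on $\pi_k(U)$ for $2\le k\le n$. It is
isomorphic to the cokernel of the map $H_2(X,\ZZ)\to\ZZ^r$,
$a\mapsto(a\cdot D_1,\dots,a\cdot D_r)$.
\end{theo}

\begin{theo}[cf.\ \cite{ample}, Theorem 2.4]\label{vanishing}
Let $n\ge2$ and let $X$ be $\PP^{n+1}$ or a non-singular complete
intersection in $\PP^N$. Suppose that $D_i$ is cut out by a hypersurface of
degree $d_i$ and that $\Sigma$ is finite. Then
$$\pi_1(U)=\ZZ^r/\ZZ(d_1,\dots,d_r),\qquad
\pi_k(U)=0\quad\mbox{for }\ 2\le k\le n-1.$$
If $\Sigma=\emptyset$, then also $\pi_n(U)=0$.
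\end{theo}

Parts (a) and (b) of Theorem 2.4 in \cite{ample} are, respectively, the case
$X=\PP^{n+1}$, $d_1=1$ and the case $d_1=\dots=d_r=1$. The lower bounds on
the dimension are implicit there. They are necessary, as three points in
$\PP^1$ and three concurrent lines in $\PP^2$ show.

The proof of theorem \ref{triviality} indicated in \cite{ample}, the only one
known to us, follows the local argument of \cite{innc} (cf.\ also
\cite{Annals}, \cite{loctop}). Spheres in $U$ are moved into a punctured
tubular neighborhood of $D_i$, chosen compatibly with the other components,
and there the meridian of $D_i$ acts trivially. The weight of that argument
is carried by the Lefschetz theorem for non-compact varieties (\cite{HL},
\cite{GM}). The proof of theorem \ref{vanishing} uses this Lefschetz theorem
again to eliminate $\Sigma$. It then calculates the homology of $U$ by a
Mayer--Vietoris spectral sequence and returns to homotopy inductively through
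the homology of the group $\pi_1(U)$.

We shall use none of these tools. Let $s_i$ be a section of
$L_i={\cal O}(D_i)$ with divisor $D_i$. Since $L_i$ is ample, it has a
hermitian metric of positive curvature, so that $-\log|s_i|$ is strictly
plurisubharmonic on $X-D_i$. Consider the closed manifold
$$S=\{(x,e_1,\dots,e_r)\ \vert\ x\in X,\ e_i\in (L_i)_x,\ |e_i|=1\}.$$
The projection $p:S\to X$ is a principal bundle for the torus $T=(S^1)^r$,
and over $U$ it has the section $\sigma=(s_1/|s_1|,\dots,s_r/|s_r|)$.

\begin{theo}\label{comparison}
Suppose that $\Sigma$ is finite. Put $m=n+1$ if $\Sigma$ is empty and $m=n$
otherwise. Then $\sigma_*:\pi_k(U)\to\pi_k(S)$ is bijective for $k<m$ and
surjective for $k=m$.
\end{theo}

Here $X$ need not be simply connected. Theorem \ref{triviality} follows
because a loop in a group acting on a space acts trivially on the homotopy
groups of this space. Theorem \ref{vanishing} is read off from the homotopy
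sequence of $p$.

Several of the ideas involved are not new. The comparison of the fundamental
group of a complement with that of a punctured line bundle comes from Nori's
work (\cite{Nori}; cf.\ \cite{Guenancia} for a recent use). For generic
arrangements of hyperplanes the comparison with a torus is Hattori's theorem
(\cite{Hattori}). The closest statement known to us is local: Dimca and
Libgober (\cite{loctop}, section 3) show that the map to $(\CC^*)^r$ given by
the equations of the components is highly connected. They deduce this from
the triviality of the action and a homology calculation, whereas we argue in
the opposite direction. The estimate of an index by the Levi form is the
method of Andreotti--Frankel and Bott (\cite{AF}, \cite{Bott}). What we add
is the function (\ref{function}) on $S$. Each divisor entering it costs one
negative direction on $X$ and returns one along the fibers of $p$, so that
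all components can be treated at once and no stratification is needed.

In the next section we prove two standard lemmas of Morse theory. Section
\ref{bundle} contains the proof of theorem \ref{comparison}, and in section
\ref{action} we derive theorems \ref{triviality} and \ref{vanishing}.

\section{Review of Morse theory}\label{morse}

In this section we put two classical facts in the form needed below. The
{\it index} of a critical point, degenerate or not, is the number of negative
eigenvalues of the Hessian. We write $B^k$ for the closed $k$-ball. The first
lemma is a variant of \cite{Milnor}, \S 22.

\begin{lem}\label{descent}
Let $F\ge0$ be a smooth function on a closed manifold $M$ and let
$Z=F^{-1}(0)$. Suppose that all critical points outside of $Z$ have index
greater than $m$. Then for $k\le m$ any map $(B^k,\partial B^k)\to(M,Z)$ can
be deformed, keeping it fixed on $\partial B^k$, into any given neighborhood
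of $Z$.
\end{lem}

\noindent{\it Proof.} Choose $\epsilon>0$ such that the given neighborhood
contains $\{F\le4\epsilon\}$. Let $F'$ be a Morse function which is
$C^2$-close to $F$ (\cite{Milnor}, Corollary 6.8). If it is close enough,
then $|F-F'|<\epsilon$ and the critical points of $F'$ in
$\{F\ge\epsilon\}$ have index greater than $m$. Indeed, this set is compact,
and having more than $m$ negative eigenvalues is an open condition on a
symmetric matrix. Let $c\in(2\epsilon,3\epsilon)$ be a regular value of $F'$
and $M'=\{F'\le c\}$. Then
$\{F\le\epsilon\}\subset M'\subset\{F\le4\epsilon\}$. Up to homotopy, $M$ is
obtained from $M'$ by attaching cells of dimension greater than $m$
(\cite{Milnor}, \S 3). Hence the map can be deformed into $M'$ relative to
$\partial B^k$. \hfill$\Box$

\medskip
From now on $\chi$ is the smooth function on $\RR$ equal to $e^{-1/t}$ for
$t>0$ and to $0$ for $t\le0$. It satisfies $\chi'(t)>0$ for $t>0$, and all
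its derivatives vanish for $t\le 0$.

\begin{lem}\label{levi}
Let $\rho_1,\dots,\rho_l$ ($l\ge1$) be positive smooth functions near a point
$x$ of a complex manifold of dimension $N$, such that each
$\varphi_j=-\log\rho_j$ is strictly plurisubharmonic. If $x$ is a critical
point of $G=\sum\chi(\rho_j)$, then its index is at least $N-l+1$.
\end{lem}

\noindent{\it Proof.} We have $G=\sum\psi(\varphi_j)$, where
$\psi(t)=\chi(e^{-t})$ and $\psi'<0$. At $x$ the equality
$\sum\psi'(\varphi_j)\,\partial\varphi_j=0$ is a non-trivial relation between
the $l$ complex linear forms $\partial\varphi_j$. Hence their common kernel
$K$ has complex dimension at least $N-l+1$. Let $H$ be the real Hessian of
$G$ at $x$, let $J$ be the complex structure, and let ${\cal L}$ denote the
Levi form. For $0\ne v\in K$ the terms
$\psi''(\varphi_j)|\partial\varphi_j(v)|^2$ of ${\cal L}_G(v)$ vanish, and so
$$H(v,v)+H(Jv,Jv)=4{\cal L}_G(v)
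=4\sum\psi'(\varphi_j)\,{\cal L}_{\varphi_j}(v)<0.$$
A real subspace $P\subset K$ on which $H\ge0$ therefore satisfies
$P\cap JP=0$, whence $\dim_{\RR}P\le\dim_{\CC}K$. It follows that $H|_K$ has
at least $\dim_{\CC}K$ negative eigenvalues. \hfill$\Box$

\section{Comparison of the complement with the torus bundle}\label{bundle}

In this section we prove theorem \ref{comparison}. Define smooth functions on
$S$ and an open subset of $S$ by
$$u_i(x,e_1,\dots,e_r)={\rm Re}\,\langle s_i(x),e_i\rangle,\qquad
W=\{u_1>0,\dots,u_r>0\}.$$
A point belongs to $W$ exactly when $x\in U$ and each $e_i$ makes an acute
angle with $s_i(x)$. Thus $W\cong U\times(-\pi/2,\pi/2)^r$, and
$\sigma:U\to W$ is a homotopy equivalence. Since $U$ and $S$ are connected,
it is enough to deform any map
$$g:(B^k,\partial B^k)\to(S,W),\qquad 1\le k\le m,$$
through maps of pairs, to a map with image in $W$.

The compact set $pg(\partial B^k)\subset U$ does not meet $\Sigma$. About the
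points of $\Sigma$ choose closed balls, given by $|w|\le1$ in local
holomorphic coordinates $w$, which are disjoint from this set and from each
other. Let $\rho=1-|w|^2$ on these balls and $\rho=0$ on the rest of $X$. (If
$\Sigma$ is empty, then $\rho=0$.) Put
\begin{equation}\label{function}
F=\chi(-u_1)+\dots+\chi(-u_r)+\chi(\rho\circ p).
\end{equation}
This is a smooth non-negative function on $S$. Its zero set $Z$ contains
$g(\partial B^k)$ and has no points over $\Sigma$, and all $u_i$ are
non-negative on $Z$.

\medskip
\noindent{\it Step 1. The critical points of $F$ outside of $Z$ have index
greater than $m$.}

\smallskip
Let $z$ be such a point, $x=p(z)$ and $I=\{i\ \vert\ u_i(z)<0\}$. A summand
of (\ref{function}) which vanishes at $z$ does so together with all its
derivatives, and we discard it. For $i\in I$ we have $s_i(x)\ne0$. Hence near
$z$ we can take the angle $\theta_i\in(-\pi/2,\pi/2)$ from $-s_i$ to $e_i$ as
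the coordinate on the $i$-th circle. Then
$$\chi(-u_i)=\chi(|s_i|\cos\theta_i),\qquad
\frac{\partial F}{\partial\theta_i}
=-\chi'(|s_i|\cos\theta_i)\,|s_i|\sin\theta_i.$$
It follows that $\theta_i=0$ at $z$, that
$\partial^2F/\partial\theta_i^2<0$ there, and that all mixed second
derivatives involving $\theta_i$ vanish there. The remaining summands do not
depend on the $e_i$ with $i\notin I$. So the index of $z$ equals $|I|$ plus
the index of $x$ as a critical point of the function
$$G=\sum_{i\in I}\chi(|s_i|)+\chi(\rho)$$
on $X$. If $\rho(x)=0$, the last summand has been discarded, and lemma
\ref{levi} with $l=|I|$ shows that the index of $z$ is at least
$$|I|+(n+1)-|I|+1=n+2.$$
If $\rho(x)>0$, then $\Sigma\ne\emptyset$ and $m=n$. Since $-\log(1-|w|^2)$
is strictly plurisubharmonic, the lemma applies with $l=|I|+1$, and the index
of $z$ is at least $n+1$.

\medskip
\noindent{\it Step 2. There are a flow $\phi_t$ on $S$ and $\tau>0$ such that
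$\phi_t(Z)\subset W$ for $0<t\le\tau$.}

\smallskip
Let $z\in Z$ and $x=p(z)$. We first find $v\in T_zS$ such that $du_i(v)=1$
for all $i$ with $u_i(z)=0$. If $x\in D_i$, then near $z$ we have
$u_i={\rm Re}(c_if_i)$, where $f_i$ is a local equation of $D_i$ and $c_i$ is
a smooth function without zeros. Thus $du_i={\rm Re}(c_i\,df_i)$ at $z$. As
$x\notin\Sigma$, these $df_i$ are linearly independent over $\CC$, and some
$v$ satisfies $du_i(v)=1$ for all $i$ with $x\in D_i$. If $u_i(z)=0$ but
$x\notin D_i$, then $e_i$ makes a right angle with $s_i(x)\ne0$. Rotation of
$e_i$ then changes $u_i$ to the first order and leaves the other $u_j$
unchanged. Adding multiples of these infinitesimal rotations to $v$ gives the
required vector.

Extend $v$ to a vector field on a neighborhood of $z$ so small that, for each
$i$, either $u_i$ or $du_i(v)$ is positive throughout it. Gluing these fields
by a partition of unity, we obtain a vector field $\xi$ on $S$ such that
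$du_i(\xi)>0$ on $Z\cap\{u_i=0\}$ for every $i$. So along a trajectory of
$\xi$ starting in $Z$, each $u_i$ is initially either positive, or zero with
positive derivative. Since $Z$ is compact, the claim follows.

\medskip
\noindent{\it Step 3. End of the proof.}

\smallskip
By step 2, $\phi_\tau^{-1}(W)$ is a neighborhood of $Z$. By step 1 and lemma
\ref{descent}, $g$ is homotopic relative to $\partial B^k$ to a map $g'$ with
image in this neighborhood. Since $g'(\partial B^k)\subset Z\cap W$, the maps
$\phi_t\circ g'$, $0\le t\le\tau$, all send $\partial B^k$ into $W$. The last
of them sends $B^k$ into $W$. \hfill$\Box$

\section{Action of the fundamental group and vanishing}\label{action}

In this section we calculate the homotopy groups of $S$ and transfer the
result to $U$. The homotopy sequence of the bundle $p$ gives
$\pi_k(S)=\pi_k(X)$ for $k\ge3$ and the exact sequence
\begin{equation}\label{sequence}
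0\to\pi_2(S)\to\pi_2(X)\stackrel{h}{\longrightarrow}\pi_1(T)=\ZZ^r
\to\pi_1(S)\to\pi_1(X)\to1.
\end{equation}
The boundary map of a circle bundle is, up to sign, the evaluation of its
Chern class. Hence $h(a)=\pm(a\cdot D_1,\dots,a\cdot D_r)$.

\medskip
\noindent{\it Proof of theorem \ref{triviality}.} Fix a base point
$z\in\sigma(U)$. Since $\pi_1(X)=1$, we have $\pi_2(X)=H_2(X,\ZZ)$ and
$\pi_1(S)={\rm Coker}\,h$. In particular every $\gamma\in\pi_1(S,z)$ is
represented by $t\mapsto\lambda(t)z$, where $\lambda$ is a loop in $T$ based
at the identity. For any map $f:(S^k,*)\to(S,z)$, the maps $\lambda(t)f$ form
a homotopy from $f$ to itself during which the base point traverses $\gamma$.
This means that $\gamma$ fixes the class of $f$. So $\pi_1(S)$ is abelian and
acts trivially on all $\pi_k(S)$. By theorem \ref{comparison}, $\sigma$
identifies $\pi_k(U)$ with $\pi_k(S)$ for $1\le k\le n$, and the action of
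the fundamental group is natural. \hfill$\Box$

\medskip
The same argument applies when $\pi_1(X)$ is arbitrary and $\Sigma$ is
finite, provided $m\ge2$. It shows that the kernel of
$\pi_1(U)\to\pi_1(X)$ is central, is isomorphic to ${\rm Coker}\,h$, and acts
trivially on $\pi_k(U)$ for $k<m$.

\medskip
\noindent{\it Proof of theorem \ref{vanishing}.} We use the classical
isomorphism $\pi_k(X)=\pi_k(\PP^N)$ for $k\le n$, which also follows from
section \ref{morse}. Indeed, let $X$ be defined by forms $q_1,\dots,q_c$ with
$c=N-n-1$, and let $|q_j|$ be their Fubini--Study norms. By lemma \ref{levi},
the critical points outside of $X$ of the smooth function $\sum\chi(|q_j|)$
have index at least $N-c+1=n+2$. Lemma \ref{descent}, applied to a tubular
neighborhood of $X$, gives $\pi_k(\PP^N,X)=0$ for $k\le n+1$.

Thus $\pi_1(X)=1$ and $\pi_k(X)=0$ for $3\le k\le n$, while $\pi_2(X)=\ZZ$
has a generator which $h$ sends to $(d_1,\dots,d_r)\ne0$. Therefore
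$$\pi_1(S)=\ZZ^r/\ZZ(d_1,\dots,d_r),\qquad
\pi_k(S)=0\quad\mbox{for }\ 2\le k\le n.$$
By theorem \ref{comparison} these are the homotopy groups of $U$ for
$k\le n-1$, and also for $k=n$ if $\Sigma$ is empty. \hfill$\Box$

\begin{exam} Neither value of $m$ in theorem \ref{comparison} can be
increased.
\end{exam}

By \cite{Hattori}, the complement to $r\ge l+2$ generic hyperplanes in
$\PP^l$ has the homotopy type of the $l$-skeleton of $(S^1)^{r-1}$. For
$l\ge2$ its group $\pi_l$ is therefore non-zero. Taking $l=n+1$, we obtain a
divisor with $\Sigma=\emptyset$ and $\pi_{n+1}(U)\ne0=\pi_{n+1}(S)$. Taking
$l=n\ge2$ and passing to the cone in $\PP^{n+1}$, we obtain a divisor for
which $\Sigma$ is one point and $\pi_n(U)\ne0=\pi_n(S)$.

\end{document}
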